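# A short proof of the presentation of the ring of multisymmetric functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Vaccarino's theorem on generators and relations for multisymmetric functions over an arbitrary commutative ring. It includes Fleischmann's degree bound and its sharpness, which Vaccarino quotes without proof. Freeness follows from one triangular change of basis, the degree bound from clearing denominators in a geometric series, and sharpness from a double count. The only outside input is the fundamental theorem on ordinary symmetric functions.

## 1. The theorem

Let $R$ be a nonzero commutative ring, and let $n\ge1$ and $m\ge2$. Call the variables $x_1(j),\dots,x_m(j)$ the *$j$-th row*. Let $A_n$ be the ring of polynomials over $R$ in rows $1,\dots,n$ that are invariant under permuting the rows. It is graded by *multidegree* $a\in\mathbb N^m$, where $a_i$ is the degree in $x_i(1),\dots,x_i(n)$. The total degree is $|a|=\sum a_i$.

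Let $A_\infty$ be the graded inverse limit of the $A_n$ under the maps setting the last row to zero. Let $\pi:A_\infty\to A_n$ be the projection.

For $f\in R[y_1,\dots,y_m]$ put $f(j)=f(x_1(j),\dots,x_m(j))$. If $f$ has no constant term, define in $A_n$ or $A_\infty$
$$e_k(f)=\sum_{j_1<\dots<j_k}f(j_1)\cdots f(j_k).$$
The letters $\mu,\nu$ denote nonconstant monomials in $y_1,\dots,y_m$. Such a monomial is *primitive* if it is not a power of another one.

Let $\alpha=\{\mu_1,\dots,\mu_r\}$ be a finite multiset, of *length* $|\alpha|=r$. Its *orbit sum* $e_\alpha$ is the sum of all distinct monomials $\mu_1(j_1)\cdots\mu_r(j_r)$ with $j_1,\dots,j_r$ distinct. In particular $e_\varnothing=1$. The orbit sums are the coefficients of the $e_k(f)$:
$$e_k\Big(\sum_\mu t_\mu\,\mu\Big)=\sum_{|\alpha|=k}t^\alpha e_\alpha,\qquad t^\alpha=\prod_{\mu\in\alpha}t_\mu. \tag{1}$$

**Theorem.** Put $D=\max\{n,\,m(n-1)\}$.

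**(a)** $A_\infty$ is the polynomial ring over $R$ freely generated by the $e_k(\nu)$ with $k\ge1$ and $\nu$ primitive. The map $\pi$ is onto. Its kernel has as an $R$-basis the coefficients $e_\alpha$ in (1) with $k>n$.

**(b)** $A_n$ is generated by the $e_k(\nu)$ of total degree at most $D$, with $1\le k\le n$ and $\nu$ primitive. More precisely, it suffices to take $e_n(y_1),\dots,e_n(y_m)$ and those $e_k(\nu)$ whose multidegree has all entries at most $n-1$.

**(c)** Let $n$ be a power of a prime $p$, and suppose $pR\ne R$ (for example, $R=\mathbb Z$ or $p\cdot1_R=0$). Then $A_n$ is not generated by elements of degree less than $D$.

**(d)** Let $R\supseteq\mathbb Q$. Then $A_\infty$ is freely generated by all the $e_1(\mu)$, and $A_n$ is generated by those with $\deg\mu\le n$. The ideal $\ker\pi$ is generated by the $e_{n+1}(f)$, where $f$ has no constant term.

This comprises Theorems 1 and 2 of Vaccarino [V], with one necessary correction. The arXiv text of [V] misquotes Fleischmann's bound $\max\{n,m(n-1)\}$ from [F] as $n(m-1)$. That version is false: for $n=3$, $m=2$, $R=\mathbb Z$, part (c) requires a generator of degree $4$, whereas $n(m-1)=3$. When $m\ge n$ we have $D\le n(m-1)$, so the printed upper bound does follow from (b) in that range.

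## 2. Earlier proofs, and what is new

In characteristic zero the generators go back to Schläfli, MacMahon and Weyl [W], and the relations to Junker and Dalbec [Da]. For general $R$, the main earlier work is as follows.

- **Fleischmann** [F, Theorems 4.6 and 4.7] proved the bound $D$ and its sharpness for prime powers.
- **Vaccarino** [V] proved (a) using an explicit product formula, plethysm, a comparison of ranks over $\mathbb Z$, and base change. He deduced (b) and (c) by citing [F].
- **Rydh** [R] found a minimal generating set and the exact degree bound for every $n$ and $R$. This is stronger than (b) and (c), and we do not reprove it. His proof rests on a six-step lemma about $p$-adic valuations of multinomial coefficients.
- **Domokos** [Do] gave the shortest earlier arguments known to me. He obtains bases by triangularity with respect to length (Propositions 2.1 and 5.1), and treats characteristic zero with the fundamental trace identity. He derives the degree bound (Lemma 5.2) from Amitsur's formula [A], an expansion indexed by cyclic classes of primitive noncommutative words.

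The contribution here is the proof, which has three simplifications.

1. **Freeness (§4).** We group the members of $\alpha$ by their primitive root before applying triangularity. This gives generation and algebraic independence together, directly over $R$. No explicit product formula, plethysm or rank count is needed.
2. **The degree bound (§5).** We use the same underlying relation as Domokos, but do not expand it in generators. It appears instead as a linear recurrence, proved by clearing denominators. This removes Amitsur's formula and the combinatorics of words, and uses no primes.
3. **Sharpness (§6).** We use one divisibility property of the number of terms of an orbit sum. This needs no description of the relations and no valuations of multinomial coefficients.

Triangularity in length (Lemma 1) is not new; it underlies both [V] and [Do]. Section 7 is classical in substance. Specializing variables is a familiar way to prove lower degree bounds. I claim no priority for that idea, and I have not compared §6 with the text of Fleischmann's own sharpness proof.

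## 3. Multiplying orbit sums

A polynomial is invariant exactly when its coefficients are constant on orbits of monomials. So the $e_\alpha$ with $|\alpha|\le n$ form a basis of $A_n$, while $e_\alpha=0$ in $A_n$ if $|\alpha|>n$.

Setting the last row to zero sends $e_\alpha$ to $e_\alpha$, and only finitely many $\alpha$ have a given multidegree. Hence all the $e_\alpha$ together form a basis of $A_\infty$. We regard them as formal sums in infinitely many rows. This already proves the assertions about $\pi$ in (a).

Write $+$ for the union of multisets, with multiplicities added.

**Lemma 1.** If $\alpha=\alpha_1+\dots+\alpha_s$, then
$$e_{\alpha_1}\cdots e_{\alpha_s}=c\,e_\alpha+\big(\text{an integer combination of }e_\gamma\text{ with }\max_i|\alpha_i|\le|\gamma|<|\alpha|\big),$$
where $c$ is a positive integer. If no two of the $\alpha_i$ have a member in common, then $c=1$.

*Proof.* Choose one term from each factor. Their product involves the union of their sets of rows. This union has at least $\max_i|\alpha_i|$ and at most $|\alpha|$ elements. It has $|\alpha|$ elements exactly when the sets are disjoint, and then the product is a term of $e_\alpha$.

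Conversely, each term of $e_\alpha$ arises in this way, by distributing its rows among the factors. If the $\alpha_i$ share no members, the monomial in each row determines the factor it came from, so the term arises only once. ∎

We shall also use the usual triangularity principle:

**(T)** If, for every $\alpha$, the element $u_\alpha\in A_\infty$ is a unit times $e_\alpha$ plus a combination of shorter orbit sums, then the $u_\alpha$ form a basis of $A_\infty$.

Indeed, they span by induction on length. They are independent because, in a nontrivial combination, the leading terms of greatest length cannot cancel.

## 4. Freeness: proof of (a)

Let $\Lambda$ be the ring of ordinary symmetric functions over $R$ in $z_1,z_2,\dots$. The monomial symmetric functions $M_\lambda$, indexed by partitions, form a basis. The fundamental theorem [M, I.(2.4)] says that $\Lambda$ is the polynomial ring freely generated by the elementary symmetric functions $e_1,e_2,\dots$.

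Take one copy of $\Lambda$ for each primitive $\nu$, and substitute $z_j=\nu(j)$ in that copy. This defines an algebra homomorphism
$$\Phi:\bigotimes_{\nu\text{ primitive}}\Lambda\longrightarrow A_\infty,$$
where almost all factors of a pure tensor equal $1$. In the $\nu$-th copy, $e_k$ maps to $e_k(\nu)$, and $M_\lambda$ maps to the orbit sum of $\{\nu^{\lambda_1},\nu^{\lambda_2},\dots\}$.

Every nonconstant monomial is uniquely a power of a primitive one. So every $\alpha$ is uniquely a sum $\sum_\nu\alpha_\nu$, where $\alpha_\nu$ consists of powers of $\nu$. The tensor products of the $M_\lambda$ are therefore indexed by the multisets $\alpha$. By Lemma 1, $\Phi$ sends the basis element indexed by $\alpha$ to
$$\prod_\nu e_{\alpha_\nu}=e_\alpha+\text{shorter orbit sums}.$$
By (T), $\Phi$ is an isomorphism. Hence the $e_k(\nu)$ freely generate $A_\infty$. ∎

## 5. The degree bound: proof of (b)

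Let $I\subset A_n$ be the ideal of invariants without constant term. A homogeneous element of $I^2$ is a polynomial in elements of smaller degree. So, by induction on degree, a homogeneous generating set of $A_n$ still generates after its members in $I^2$ are discarded.

**Lemma 2.** If $|a|>n$ and some $a_i\ge n$, then every orbit sum $e_\alpha\in A_n$ of multidegree $a$ lies in $I^2$.

*Proof.* Say $N=a_1\ge n$. We induct on $r=|\alpha|$, where $1\le r\le n$. Assume that all orbit sums of multidegree $a$ and length less than $r$ lie in $I^2$.

Suppose first that the members of $\alpha$ are not all equal. Write $\alpha=\beta+\gamma$, with $\beta,\gamma$ nonempty and without a common member. By Lemma 1, $e_\alpha$ differs from $e_\beta e_\gamma$ by shorter orbit sums. So $e_\alpha\in I^2$.

At most one multiset of length $r$ and multidegree $a$ remains, namely $\alpha=\{\mu,\dots,\mu\}$ with $\mu^r=y^a$. Write $\mu=y_1^kw$, where $kr=N$ and the monomial $w$ (possibly $1$) does not involve $y_1$. Define $H_d\in A_n$ by
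$$\sum_{d\ge0}H_d\,t^d=\sum_{\substack{J\subseteq\{1,\dots,n\}\\|J|=r}}\ \prod_{j\in J}\frac{w(j)}{1-t\,x_1(j)}. \tag{2}$$
Multiplying (2) by $\prod_{j=1}^n(1-t\,x_1(j))$ gives a polynomial in $t$ of degree at most $n-r<N$. Its coefficient of $t^N$ is therefore zero:
$$H_N-e_1(y_1)H_{N-1}+\dots+(-1)^ne_n(y_1)H_{N-n}=0.$$
Each $H_{N-i}$ here is homogeneous of total degree $|a|-i>0$. Hence $H_N\in I^2$.

By (2), every monomial of $H_N$ has multidegree $a$ and involves at most $r$ rows. The monomial $\mu(1)\cdots\mu(r)$ occurs exactly once, from $J=\{1,\dots,r\}$. Thus $H_N-e_\alpha$ is a combination of the *other* orbit sums of multidegree $a$ and length at most $r$. These are already known to lie in $I^2$, so $e_\alpha\in I^2$. ∎

By (a), $A_n$ is generated by the $e_k(\nu)$ with $\nu$ primitive and $1\le k\le n$. Discard those covered by Lemma 2. A remaining generator either has all $a_i\le n-1$, or has $n\le a_i\le|a|\le n$ for some $i$. In the second case it is $e_n(y_i)$. In both cases its total degree is at most $D$. This proves (b). ∎

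## 6. Sharpness: proof of (c)

For $n=1$ we have $D=1$, and the claim is clear. So let $n=p^s>1$. Put $a=(n-1,\dots,n-1)$, so that $|a|=D$. It suffices to find an invariant of multidegree $a$ outside $I^2$.

Let $N_\alpha$ be the number of terms of $e_\alpha$ in $n$ rows. If $e_\alpha$ has multidegree $b$, then
$$n\mid b_iN_\alpha\qquad\text{for every }i. \tag{3}$$
To see this, add up the exponents of $x_i(1),\dots,x_i(n)$ over all terms of $e_\alpha$. Each term contributes $b_i$, and by symmetry the $n$ rows contribute equally.

In multidegree $a$, (3) gives $n\mid N_\alpha$. We may therefore define an $R$-linear map on the invariants of multidegree $a$ by
$$\varphi(e_\alpha)=N_\alpha/n\ \in R/pR.$$
The orbit sum $e_1(y^a)$ has $n$ terms, so $\varphi(e_1(y^a))=1\ne0$.

The part of $I^2$ in multidegree $a$ is spanned by products $e_\beta e_\gamma$ whose factors have nonzero multidegrees $b,c$ with $b+c=a$. For such a product:

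- Since $b_1+c_1=n-1$ is prime to $p$, we may assume $p\nmid b_1$. Then (3) gives $n\mid N_\beta$.
- Some $c_i$ satisfies $0<c_i<n$. Then (3) gives $p\mid N_\gamma$.

Expand $e_\beta e_\gamma=\sum q_\alpha e_\alpha$ over $\mathbb Z$; the same identity holds over $R$. Setting all variables equal to $1$ gives $\sum q_\alpha N_\alpha=N_\beta N_\gamma$ in $\mathbb Z$. Hence
$$\varphi(e_\beta e_\gamma)=(N_\beta/n)\,N_\gamma=0\quad\text{in }R/pR.$$
Thus $e_1(y^a)\notin I^2$. ∎

In particular, the generator $e_{n-1}(y_1\cdots y_m)$ in (b) cannot be omitted, since it is the only one of multidegree $a$.

## 7. Rational coefficients: proof of (d)

Assume $R\supseteq\mathbb Q$. The integer $c$ in Lemma 1 is now always a unit.

*Freeness.* By Lemma 1 and (T), the products $\prod_{\mu\in\alpha}e_1(\mu)$ form a basis of $A_\infty$. So the $e_1(\mu)$ freely generate $A_\infty$, and their images generate $A_n$.

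*Degrees.* Let $d>n$, and put $\ell=t_1y_1+\dots+t_my_m$ with indeterminates $t_i$. Each $\ell(j)$ is a root of $\prod_{h=1}^n(T-\ell(h))$. Multiplying this equation by $\ell(j)^{d-n}$ and summing over $j$ gives Newton's identity
$$e_1(\ell^d)=\sum_{i=1}^n(-1)^{i-1}e_i(\ell)\,e_1(\ell^{d-i}).$$
For $|a|=d$, comparing coefficients of $t^a$ shows that $\frac{d!}{a_1!\cdots a_m!}\,e_1(y^a)\in I^2$. So the generators $e_1(\mu)$ with $\deg\mu>n$ can be discarded.

*Relations.* Let $K\subseteq A_\infty$ be the ideal generated by the $e_{n+1}(f)$. Clearly $K\subseteq\ker\pi$. By interpolation, the coefficients of (1) are $\mathbb Q$-linear combinations of its values at rational points $(t_\mu)$. So $K$ contains every $e_\alpha$ of length $n+1$.

If $|\alpha|>n+1$, write $\alpha=\beta+\{\mu\}$. By Lemma 1, $c\,e_\alpha$ differs from $e_\beta e_1(\mu)$ by orbit sums of length exactly $|\alpha|-1$. By induction on length, $e_\alpha\in K$. Hence $K=\ker\pi$ by (a). ∎
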